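\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{thm}

\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\q{\mathfrak q}
\def\fkb{\mathfrak b}
\def\fkc{\mathfrak c}
\def\e{\mathrm e}
\def\rmH{\mathrm H}
\def\rmK{\mathrm K}
\def\rmD{\mathrm D}
\def\calG{\mathcal G}
\def\calT{\mathcal T}
\def\calX{\mathcal X}
\def\calY{\mathcal Y}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Coker{\operatorname{Coker}}
\def\grade{\operatorname{grade}}
\def\thick{\operatorname{thick}}
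\def\rhom{\operatorname{\mathbf{R}Hom}}
\def\ol{\overline}
\def\wt{\widetilde}

\begin{document}
\title[Ulrich ideals in arbitrary dimension]{Ulrich ideals of almost Gorenstein rings\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure theorem of Goto, Takahashi and Taniguchi on $\rhom_R(R/I,R)$ for an Ulrich ideal $I$ is extended, and so is their theorem on one-dimensional almost Gorenstein rings.
It is proved that in a non-Gorenstein almost Gorenstein local ring $R$ of dimension $d$ and type $r$, every non-parameter Ulrich ideal $I$ is minimally generated by $d+r$ elements, and $R/I$ is a complete intersection of embedding dimension less than $d$.
This settles the question of whether the number of generators is constant.
The Ulrich ideals of $R$ are then determined by means of a Fitting ideal of the canonical module.
\end{abstract}
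\maketitle

\section{Introduction}

The subject of this paper is the set of Ulrich ideals of a Cohen--Macaulay local ring, above all when the ring is almost Gorenstein.

Ulrich ideals were defined in \cite{GOTWY1} as a generalization of the maximal ideal of a ring with minimal multiplicity.
They have been examined over rational surface singularities \cite{GOTWY2,MY}, over one-dimensional rings \cite{GIK,GK} and over hypersurfaces \cite{I}.
Almost Gorenstein rings go back to \cite{BF,GMP} in dimension one, and to \cite{GTT} in arbitrary dimension.

The two notions were brought together by Goto, Takahashi and Taniguchi \cite{GTT2}.
They showed that for an Ulrich ideal $I$ the complex $\rhom_R(R/I,R)$ is a direct sum of shifts of $R/I$.
From this they deduced that a one-dimensional non-Gorenstein almost Gorenstein ring has no non-parameter Ulrich ideal other than the maximal ideal.
In higher dimension other Ulrich ideals do occur, and they asked whether all of them have the same number of generators.
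They confirmed this for rings of prime Cohen--Macaulay type and for rational surface singularities; see \cite[Corollaries 2.11, 2.12 and Remark 3.3]{GTT2}.
Our main result answers the question in full. For $d=1$ it gives back their theorem.

\begin{thm}\label{A}
Let $R$ be a non-Gorenstein almost Gorenstein local ring of dimension $d$, Cohen--Macaulay type $r(R)$ and embedding dimension $v(R)$.
Let $I$ be a non-parameter Ulrich ideal of $R$, minimally generated by $\nu(I)$ elements. Then
$$\nu(I)=d+r(R)=v(R),$$
the ring $R/I$ is a complete intersection of embedding dimension at most $d-1$, and $R$ is a Golod ring.
\end{thm}

The restriction on $R/I$ is optimal: every Artinian complete intersection of the form $k[[x_1,\dots,x_{d-1}]]/\q$ occurs, for every type $r(R)\ge2$.

We now describe the contents of the paper.
In Section \ref{structure} we extend the structure theorem \cite[Theorem 1.1]{GTT2} to arbitrary commutative rings, to ideals of arbitrary grade and to more general coefficient modules, and we prove a partial converse.
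In Section \ref{number} we deduce Theorem \ref{A} from the following result, which holds for all Ulrich ideals.

\begin{thm}\label{B}
Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d$, and $I$ a non-parameter Ulrich ideal of $R$.
Then $\nu(I)\le v(R)$, and the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\nu(I)=v(R)$.
\item $R/I$ is a complete intersection and $v(R)=d+r(R)$.
\item $R$ is a Golod ring.
\item $k$ lies in the thick subcategory of $\rmD^{\mathrm b}(\operatorname{mod}R)$ generated by $R/I$.
\item $k$ lies in the thick subcategory of $\rmD^{\mathrm b}(\operatorname{mod}R)$ generated by $R$, $R/I$ and the modules of finite injective dimension.
\end{enumerate}
\end{thm}

The principal implication is (5) $\Rightarrow$ (1).
The closest earlier result is due to Kumashiro \cite{K}, who assumed that $R/I$ is a complete intersection, proved $d+r(R)\le v(R)$, and computed the Betti numbers of $R$ over a regular ring.
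The implication (3) $\Rightarrow$ (5) is an instance of a theorem of Kobayashi and Mifune \cite{KM}; it is not needed for Theorem \ref{A}.

In Section \ref{core} we determine the Ulrich ideals themselves.
Let $\calX_R$ be the set of non-parameter Ulrich ideals of $R$, and let $\fkc$ be the ideal generated by the entries of a minimal presentation matrix of the canonical module.

\begin{thm}\label{C}
Let $(R,\m,k)$ be a non-Gorenstein Cohen--Macaulay local ring with a canonical module and with $k$ infinite.
Let $\calY_R$ be the set of $\m$-primary ideals $I\supseteq\fkc$ such that $R/I$ is a complete intersection.
\begin{enumerate}[\rm(1)]
\item If $R$ is almost Gorenstein or Golod, then
$$\calX_R=\{I\in\calY_R\mid \e_I^0(R)=(r(R)+1)\,\ell(R/I)\}.$$
\item If $R$ has minimal multiplicity, then $\calX_R=\calY_R$.
\item Let $R$ be almost Gorenstein of dimension two. If $R$ has minimal multiplicity, then $\calX_R$ consists of all the $\m$-primary ideals containing $\fkc$, and they form a chain. Otherwise $\calX_R$ is $\{\fkc\}$ or is empty.
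\end{enumerate}
\end{thm}

One-dimensional rings of minimal multiplicity were studied in \cite{GIK,GK}, and (3) was proved for rational triple points by Maeda and Yoshida \cite{MY}.
In Section \ref{examples} we give examples which show that our statements are sharp.

\begin{notation}
Except in Setup \ref{setup2} and Theorem \ref{main}, $(R,\m,k)$ is a Cohen--Macaulay local ring of dimension $d$.
We write $\ell(-)$ for length, $\nu(-)$ for the minimal number of generators, $\e_I^0(-)$ for the multiplicity with respect to $I$, and $\rmK_R$ for the canonical module when it exists.
An $\m$-primary ideal $I$ is {\em Ulrich} if $I^2=QI$ for some parameter ideal $Q\subseteq I$ and $I/I^2$ is $R/I$-free.
The ring $R$ is {\em almost Gorenstein} if there is an exact sequence $0\to R\to\rmK_R\to C\to0$ with $\e_\m^0(C)=\nu(C)$.
We say that $R$ has {\em minimal multiplicity} if $\m^2=\q\m$ for some parameter ideal $\q$.
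For a finitely generated $R$-module $M$ we put $P_M(z)=\sum_i\dim_k\Ext^i_R(M,k)z^i$, and $\preceq$ denotes coefficientwise inequality.
\end{notation}

\section{The structure of $\rhom_R(R/I,M)$}\label{structure}

We first isolate the hypotheses which make $\rhom_R(R/I,-)$ computable.

\begin{setup}\label{setup2}
Let $R$ be any commutative ring and $I$ a proper ideal.
Let $Q=(a_1,\dots,a_g)$ be an ideal generated by an $R$-regular sequence, with $I^2\subseteq Q\subseteq I$.
Assume that $I/Q$ is $R/I$-free with basis the classes of $y_1,\dots,y_t$, where $t\ge1$.
For an $R$-module $M$ on which $a_1,\dots,a_g$ is regular, put
$$N=(QM:_MI)/QM,\qquad E=\Coker\bigl(M\to N^{\oplus t},\ m\mapsto(y_1m,\dots,y_tm)\bigr).$$
\end{setup}

The proof of the next theorem is modeled on that of \cite[Theorem 2.3]{GTT2}.

\begin{thm}\label{main}
With the notation of Setup \ref{setup2}, the following hold.
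\begin{enumerate}[\rm(1)]
\item The module $\Ext^i_R(R/I,M)$ is zero for $i<g$, is isomorphic to $N$ for $i=g$, and is isomorphic to $E^{\oplus t^{i-g-1}}$ for $i>g$.
\item If $E$ is $R/I$-projective, then in the derived category of $R/I$ one has
$$\rhom_R(R/I,M)\cong N[-g]\oplus\bigoplus_{i>g}E^{\oplus t^{i-g-1}}[-i].$$
\item If $M=R$, then $Q:I=I$, $N\cong(R/I)^{\oplus t}$ and $E\cong(R/I)^{\oplus(t^2-1)}$. In particular, $\rhom_R(R/I,R)$ is a direct sum of shifts of $R/I$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A=R/Q$, $B=R/I$ and $\ol M=M/QM$.

(1) The Koszul complex gives $\rhom_R(A,M)\cong\ol M[-g]$. Hence $\rhom_R(B,M)\cong\rhom_A(B,\ol M)[-g]$ by adjunction.
Apply $\Hom_A(-,\ol M)$ to the exact sequence $0\to B^{\oplus t}\to A\to B\to0$ given by $y_1,\dots,y_t$.
We obtain an exact sequence
$$0\to N\to\ol M\to N^{\oplus t}\to\Ext_A^1(B,\ol M)\to0$$
and isomorphisms $\Ext_A^{i+1}(B,\ol M)\cong\Ext_A^i(B,\ol M)^{\oplus t}$ for $i\ge1$. The assertion follows.

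(2) Represent $\rhom_R(B,M)$ by a complex $Y$ of $B$-modules with $Y^i=0$ for $i<g$.
Then $\rmH^g(Y)$ is a submodule of $Y^g$. For $i>g$ the module $\rmH^i(Y)$ is projective, so it lifts to the cycles of $Y^i$.
These maps form a quasi-isomorphism $\bigoplus_i\rmH^i(Y)[-i]\to Y$.

(3) As $I/Q$ is a nonzero free $B$-module, $Q:I=I$. Thus $N=I/Q$.
The element $(y_1,\dots,y_t)$ is part of a basis of the free module $(I/Q)^{\oplus t}$, so $E$ is free of rank $t^2-1$.
\end{proof}

From now on $R$ is Cohen--Macaulay and local. We record the basic properties of Ulrich ideals which we shall use.

\begin{rem}\label{basic}
Let $I\in\calX_R$, let $Q\subseteq I$ be a parameter ideal with $I^2=QI$, and put $t=\nu(I)-d$.
\begin{enumerate}[\rm(1)]
\item One has $I/Q\cong(R/I)^{\oplus t}$ by \cite[Lemma 2.3]{GOTWY1}. So Theorem \ref{main} applies with $g=d$, and its case $M=R$ is \cite[Theorem 1.1]{GTT2}.
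Since $Q:I=I$, the socle of $R/Q$ lies in $I/Q$, whence $r(R)=t\cdot r(R/I)$.
\item By \cite[Theorem 7.1]{GOTWY1}, the differentials of the minimal free resolution $F$ of $R/I$ have entries in $I$, and $P_{R/I}(z)=(1+z)^d/(1-tz)$.
\end{enumerate}
\end{rem}

In the opposite direction, a single Ext module and a length suffice to recognize an Ulrich ideal.

\begin{prop}\label{converse}
Let $I$ be an $\m$-primary ideal with $\Ext_R^d(R/I,R)\cong(R/I)^{\oplus s}$ for some $s\ge2$, and let $Q\subseteq I$ be a parameter ideal.
Then $Q:I\subseteq I$, and hence
$$\ell(R/Q)\ge(s+1)\,\ell(R/I).$$
Equality holds if and only if $Q:I=I$. When this is the case, $I^2=QI$ and $I\in\calX_R$.
\end{prop}

\begin{proof}
Choose $y_1,\dots,y_s\in Q:I$ whose classes $\ol{y_i}$ form an $R/I$-basis of $(Q:I)/Q\cong\Ext^d_R(R/I,R)$.
For $i\ne j$ the relation $y_j\ol{y_i}-y_i\ol{y_j}=0$ forces $y_i,y_j\in I$.
Hence $Q:I\subseteq I$. The inequality and the criterion for equality follow.

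Suppose $Q:I=I$, and let $Q=(a_1,\dots,a_d)$. Since $I^2\subseteq Q$, we can write $y_iy_j=\sum_lc_{ijl}a_l$.
Given $i,j$, choose $h\ne j$. From $y_h(y_iy_j)=y_j(y_iy_h)$ we get
$$\sum_l(c_{ijl}y_h-c_{ihl}y_j)a_l=0.$$
As the $a_l$ form a regular sequence, $c_{ijl}y_h-c_{ihl}y_j\in Q$, and therefore $c_{ijl}\in I$.
Thus $I^2=QI$. The exact sequence $0\to Q/QI\to I/I^2\to I/Q\to0$ now shows that $I/I^2$ is $R/I$-free of rank $d+s$.
\end{proof}

\section{The number of generators of an Ulrich ideal}\label{number}

In this section we prove Theorems \ref{A} and \ref{B}.

\begin{setup}
Put $v=v(R)$ and write $\widehat R=S/J$, where $(S,\n)$ is a regular local ring of dimension $v$. Then $J\subseteq\n^2$.
For an ideal $\fkb$ of $R$, let $\wt\fkb$ be the preimage of $\fkb\widehat R$ in $S$.
In Lemmas \ref{bound}, \ref{nonzero} and \ref{ghost} we fix $I\in\calX_R$, and put $B=R/I=S/\wt I$ and $t=\nu(I)-d$.
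\end{setup}

The first lemma rests on an argument of Vasconcelos \cite{V}, which we repeat in the form we need.

\begin{lem}\label{bound}
One has $\nu(I)\le v$, and the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\nu(I)=v$.
\item $\wt I$ is a parameter ideal of $S$ and $J\subseteq\wt I^2$.
\item $J\subseteq\n\wt I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a Noetherian local ring, $\fkb$ a proper ideal of finite projective dimension, and $\pi:\fkb\to(T/\fkb)^{\oplus n}$ an epimorphism.
We claim that $n\le\grade\fkb$, and that in the case of equality $\fkb$ is generated by $n$ elements.

A nonzero ideal of finite projective dimension has positive grade. This settles the case $n=0$.
If $n>0$, prime avoidance gives a non-zerodivisor $x\in\fkb$ such that $\pi(x)$ is part of a basis.
The map $T/\fkb\to\fkb/x\fkb$ sending $1$ to $x$ is then split injective, with cokernel $\fkb/(x)$.
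Hence $\fkb/(x)$ has finite projective dimension over $T/(x)$, because $\fkb/x\fkb$ does.
Since $\fkb/(x)$ maps onto $(T/\fkb)^{\oplus(n-1)}$, the claim follows by induction.

Applied to $\wt I\to I/I^2\cong B^{\oplus\nu(I)}$, the claim gives $\nu(I)\le v$.
If (a) holds, it also shows that $\wt I$ is a parameter ideal.
The surjection $\wt I/\wt I^2\to I/I^2$ between free $B$-modules of rank $v$ is then bijective, so $J\subseteq\wt I^2$.
Clearly (b) implies (c). If (c) holds, then $\nu(I)=\nu(\wt I)\ge v$, which gives (a).
\end{proof}

Condition (c) can be detected by the change of rings maps
$$\rho^n:\Ext_B^n(k,k)\to\Ext_R^n(k,k).$$

\begin{lem}\label{nonzero}
If $J\not\subseteq\n\wt I$, then $\rho^{2n}\ne0$ for all $n\ge0$.
\end{lem}

\begin{proof}
Put $p=v(B)$ and choose a regular system of parameters $x_1,\dots,x_v$ of $S$ with $x_{p+1},\dots,x_v\in\wt I$.
Set $\fkb=(x_{p+1},\dots,x_v)$.
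Take $f\in J\setminus\n\wt I$ and write $f=\sum_{i=1}^vc_ix_i$ with $c_i\in\n$.
Since $f\in\n^2$ and $\fkb\cap\n^2=\n\fkb\subseteq\n\wt I$, we have $f\notin\n\wt I+\fkb$.
Thus $f$ gives a minimal generator of the ideal $\wt I/\fkb$ which defines $B$ in the regular ring $S/\fkb$.
Equivalently, the cycle $\zeta=\sum_{i=1}^pc_iT_i$ has nonzero class in the first homology of the Koszul complex $B\langle T_1,\dots,T_p\mid\partial T_i=x_i\rangle$.

We may therefore construct an acyclic closure $X$ of $k$ over $B$ in which one of the divided power variables of degree two, say $U$, satisfies $\partial U=\zeta$.
By the theorem of Gulliksen and Schoeller \cite[Theorem 6.3.5]{Av}, $X$ is a minimal free resolution of $k$.
Over the hypersurface $H=S/(f)$, a minimal free resolution of $k$ is the Tate complex \cite{Ta}
$$X'=H\langle T_1,\dots,T_v,U\mid\partial T_i=x_i,\ \partial U=\textstyle\sum_{i=1}^vc_iT_i\rangle.$$
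Send $T_i$ to $T_i$ for $i\le p$ and to $0$ for $i>p$, and send $U^{(n)}$ to $U^{(n)}$.
This defines a chain map $X'\to X$ over $H\to B$ which lifts the identity of $k$.
As $U^{(n)}$ is part of a basis of $X_{2n}$, the map $\Ext_B^{2n}(k,k)\to\Ext_H^{2n}(k,k)$ is nonzero.
It factors through $\rho^{2n}$, because $\Ext_{\widehat R}^{2n}(k,k)=\Ext^{2n}_R(k,k)$.
\end{proof}

Let $\calT$ be the thick subcategory of $\rmD^{\mathrm b}(\operatorname{mod}R)$ generated by $R$, $B$ and the modules of finite injective dimension.
The next lemma is the key step. It combines Theorem \ref{main} with an asymptotic form of the ghost lemma, which goes back to Kelly \cite{Ke}.

\begin{lem}\label{ghost}
If $k\in\calT$, then $\rho^n=0$ for all $n\gg0$.
\end{lem}

\begin{proof}
Let $\Omega^j$ be the $j$th syzygy of $k$ over $B$, and put $Z_j=\Omega^j[j]$.
The exact sequences $0\to\Omega^{j+1}\to G_j\to\Omega^j\to0$, with $G_j$ free over $B$, yield morphisms
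$$k=Z_0\to Z_1\to Z_2\to\cdots$$
in $\rmD(B)$. We regard them in the derived category $\rmD(R)$ of all $R$-modules.
Let $\calG$ be the class of $Y\in\rmD(R)$ for which there exists an integer $L\ge0$ with the following property: for each $j\ge0$, the map
$$\Hom_{\rmD(R)}(Y,Z_j[-i])\to\Hom_{\rmD(R)}(Y,Z_{j+L}[-i])$$
is zero for all $i\gg0$. The bound on $i$ may depend on $j$.

\begin{step}
The class $\calG$ is thick.
It is clearly closed under shifts and direct summands.
Let $Y'\to Y\to Y''\to Y'[1]$ be an exact triangle, where $Y'$ and $Y''$ belong to $\calG$ with integers $L'$ and $L''$.
Fix $j$, let $i\gg0$, and take a morphism $Y\to Z_j[-i]$.
Its composite with $Z_j[-i]\to Z_{j+L'}[-i]$ vanishes on $Y'$, so it factors through $Y''$.
It is therefore killed by $Z_{j+L'}[-i]\to Z_{j+L'+L''}[-i]$. Hence $Y\in\calG$.
\end{step}

\begin{step}
The class $\calG$ contains every complex $Y$ with bounded cohomology, since for such a complex $\Hom_{\rmD(R)}(Y,Z_j[-i])=0$ when $i\gg0$.
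It also contains every direct sum of shifts of $B$, with $L=1$.
Indeed, by Remark \ref{basic}(2) one has $\Ext^n_R(B,W)=\Hom_R(F_n,W)$ for every $B$-module $W$, and this is an exact functor of $W$.
So all the connecting maps $\Ext_R^n(B,\Omega^j)\to\Ext_R^{n+1}(B,\Omega^{j+1})$ are zero.
\end{step}

\begin{step}
We have $\rhom_R(B,X)\in\calG$ for every $X\in\calT$.
By Step 1 it is enough to check this on the generators.
The complex $\rhom_R(B,R)$ is a direct sum of shifts of $B$ by Theorem \ref{main}(3), and so is $\rhom_R(B,B)=\Hom_R(F,B)$.
If $X$ has finite injective dimension, then $\rhom_R(B,X)$ has bounded cohomology.
Thus Step 2 applies in each case.
\end{step}

Now assume $k\in\calT$. Then $Y=\rhom_R(B,k)=\Hom_R(F,k)$ lies in $\calG$, say with integer $L$.
This complex has zero differential and $F_i\ne0$ for all $i\ge0$, so there is a split epimorphism $Y\to k[-i]=Z_0[-i]$ for each $i\ge0$.
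Taking $i\gg0$, we conclude that $Z_0\to Z_L$ is zero in $\rmD(R)$.
For $n\ge L$, every morphism $k\to k[n]$ in $\rmD(B)$ factors through $Z_0\to Z_n$, hence through $Z_0\to Z_L$.
Therefore $\rho^n=0$.
\end{proof}

Recall Serre's inequality \cite[Proposition 3.3.2]{Av}
\begin{equation}\label{serre}
P_k(z)\preceq\frac{(1+z)^v}{1-\sum_{i\ge1}b_iz^{i+1}},\qquad b_i=\dim_k\Tor_i^S(\widehat R,k).
\end{equation}
The ring $R$ is {\em Golod} if equality holds.
It is {\em dominant} \cite{T} if $k\in\thick\{R,X\}$ for every $X\in\rmD^{\mathrm b}(\operatorname{mod}R)$ of infinite projective dimension.
Every Golod ring is dominant by \cite[Theorem 1.1]{KM}.

\begin{proof}[Proof of Theorem \ref{B}]
The inequality is contained in Lemma \ref{bound}.

(1) $\Leftrightarrow$ (2):
If (1) holds, then $B$ is a complete intersection by Lemma \ref{bound}.
So under either condition $B$ is Gorenstein, and Remark \ref{basic}(1) gives $\nu(I)=d+r(R)$. The equivalence follows.

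(1) $\Rightarrow$ (3) and (4):
Lift generators of $Q$ and a basis of $I/Q$ to elements $a_1,\dots,a_d$ and $y_1,\dots,y_t$ of $S$.
By Lemma \ref{bound} they generate $\wt I$ and form a regular sequence.
Put $S'=S/(a_1,\dots,a_d)$. From $J\subseteq\wt I^2$ and $I^2\subseteq Q$ we get $R/Q=S'/(y_1,\dots,y_t)^2$.
As $a_1,\dots,a_d$ is regular on $S$ and on $\widehat R$, the $b_i$ are the Betti numbers of $R/Q$ over $S'$.
The Eagon--Northcott complex gives $b_i=i\binom{t+1}{i+1}$ for $i\ge1$, as in \cite{K}.
The denominator in \eqref{serre} is therefore $(1+z)^t(1-tz)$, and \eqref{serre} reads
$$P_k(z)\preceq(1+z)^d/(1-tz)=P_B(z).$$

Let $W$ be the Koszul complex of $B$ with respect to a minimal system of generators of $\m$.
Since $\wt I$ is a parameter ideal, $\rmH_q(W)\cong\Tor^S_q(B,k)\cong k^{\oplus\binom vq}$.
Consider the spectral sequence
$$E_2^{p,q}=\Ext_R^p(\rmH_q(W),k)\ \Longrightarrow\ \Ext_R^{p+q}(W,k).$$
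The $E_2$ page has generating series $(1+z)^vP_k(z)$.
The abutment has generating series $(1+z)^vP_B(z)$, since the Koszul complex of $F$ is a minimal free resolution of $W$. Hence
$$(1+z)^vP_B(z)\preceq(1+z)^vP_k(z)\preceq(1+z)^vP_B(z).$$
It follows that $R$ is Golod and that the spectral sequence degenerates.
In particular, the edge map $\Ext^v_R(W,k)\to\Hom_R(\rmH_v(W),k)$ is surjective.
This means that the inclusion $k[v]\cong\rmH_v(W)[v]\to W$ splits in $\rmD(R)$.
As $W\in\thick\{B\}$, we obtain (4).

(3) $\Rightarrow$ (5): The ring $R$ is dominant, and $B$ has infinite projective dimension.

(4) $\Rightarrow$ (5): This is trivial.

(5) $\Rightarrow$ (1): By Lemmas \ref{ghost} and \ref{nonzero} we have $J\subseteq\n\wt I$. Apply Lemma \ref{bound}.
\end{proof}

A ring with a canonical module is called {\em quasi-dominant} in \cite{KMOT} if $k\in\thick\{R,\rmK_R,X\}$ for every $X\in\rmD^{\mathrm b}(\operatorname{mod}R)$ of infinite projective dimension.

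\begin{cor}\label{classes}
Suppose that $R$ is dominant, or quasi-dominant, or Golod, or of minimal multiplicity.
Then for every $I\in\calX_R$ the ring $R/I$ is a complete intersection and $\nu(I)=d+r(R)=v(R)$.
Moreover, a quasi-dominant Cohen--Macaulay local ring which has a non-parameter Ulrich ideal is Golod.
\end{cor}

\begin{proof}
In the first three cases condition (5) or (3) of Theorem \ref{B} holds.
In the last case, if $R$ is not regular, then $\m\in\calX_R$ satisfies condition (1), so $R$ is Golod. A regular ring is Golod as well.
\end{proof}

We turn to almost Gorenstein rings.
When $\rmK_R$ exists, let $\fkc$ be the ideal generated by the entries of a minimal presentation matrix of $\rmK_R$.
It is the Fitting ideal $\operatorname{Fitt}_{r(R)-1}(\rmK_R)$.
A proper ideal $\fkb$ contains $\fkc$ if and only if $\rmK_R/\fkb\rmK_R$ is $R/\fkb$-free.

\begin{lem}\label{fitting}
Suppose that $\rmK_R$ exists.
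\begin{enumerate}[\rm(1)]
\item Let $I$ be an $\m$-primary ideal with $R/I$ Gorenstein.
Then $\fkc\subseteq I$ if and only if $\Ext_R^d(R/I,R)$ is $R/I$-free, in which case its rank is $r(R)$.
\item If $R$ is almost Gorenstein but not Gorenstein, then $v(R/\fkc)\le d-1$. If moreover $k$ is infinite, then $k\in\thick\{R,\rmK_R\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a parameter ideal $Q\subseteq I$. Then $\rmK_R/Q\rmK_R$ is the injective hull of $k$ over $R/Q$.
So the Matlis dual of $\rmK_R/I\rmK_R$ is $\Hom_R(R/I,R/Q)\cong\Ext^d_R(R/I,R)$.
The assertion follows, because $R/I$ is its own Matlis dual.

(2) Passing to $R[X]_{\m R[X]}$, we may assume that $k$ is infinite.
Take an exact sequence $0\to R\xrightarrow{\varphi}\rmK_R\to C\to0$ with $\e_\m^0(C)=\nu(C)$.
By \cite[Lemma 3.1 and Corollary 3.10]{GTT}, the module $C$ is Cohen--Macaulay of dimension $d-1$, and $\varphi(1)\notin\m\rmK_R$.
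Choose a $C$-regular sequence $x_1,\dots,x_{d-1}$ generating a reduction of $\m$ on $C$. Then $\e_\m^0(C)=\nu(C)$ gives $\m C=(x_1,\dots,x_{d-1})C$.
The module $C/\fkc C$ is $R/\fkc$-free of rank $r(R)-1>0$, so $\m=\fkc+(x_1,\dots,x_{d-1})$.
Finally, $C/(x_1,\dots,x_{d-1})C$ is a nonzero $k$-vector space which belongs to $\thick\{R,\rmK_R\}$.
\end{proof}

That such rings are quasi-dominant when $k$ is infinite is also noted in \cite[Example 2.4]{KMOT}.

\begin{proof}[Proof of Theorem \ref{A}]
Lemma \ref{fitting}(2) shows that condition (5) of Theorem \ref{B} holds after the extension $R\to R[X]_{\m R[X]}$.
This extension changes neither $\nu(I)$ nor $v(R)$, so $\nu(I)=v(R)$.
By Theorem \ref{B}, $R$ is Golod, $R/I$ is a complete intersection and $v(R)=d+r(R)$.
Theorem \ref{main}(3) and Lemma \ref{fitting}(1) give $\fkc\subseteq I$. Hence $v(R/I)\le v(R/\fkc)\le d-1$.
\end{proof}

\section{The core of Ulrich ideals}\label{core}

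It is known that in a non-Gorenstein almost Gorenstein ring every $I\in\calX_R$ contains the trace ideal of $\rmK_R$; see \cite[Theorem 3.1]{GTT2} and \cite{GK}.
In this section we show that the ideal which governs $\calX_R$ is $\fkc$, and we prove Theorem \ref{C}.

\begin{setup}
Throughout this section, $R$ has a canonical module and $r=r(R)\ge2$.
We keep the notation $S$, $\n$, $J$, $v$ and $\wt{\fkb}$ of Section \ref{number}.
Let $\calY_R$ be the set of $\m$-primary ideals $I\supseteq\fkc$ such that $R/I$ is a complete intersection.
\end{setup}

\begin{thm}\label{down}
Suppose that $R$ is almost Gorenstein or Golod. Then the following hold.
\begin{enumerate}[\rm(1)]
\item $\calX_R\subseteq\calY_R$.
\item If $k$ is infinite, then $\e_I^0(R)\ge(r+1)\,\ell(R/I)$ for every $I\in\calY_R$, with equality if and only if $I\in\calX_R$.
\item If $I\in\calX_R$, $I'\in\calY_R$ and $I'\subseteq I$, then $I'\in\calX_R$.
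\end{enumerate}
\end{thm}

\begin{proof}
By Theorems \ref{A} and \ref{B}, for each $I\in\calX_R$ the ring $R/I$ is a complete intersection and $\nu(I)=d+r=v$.

(1) This follows from Theorem \ref{main}(3) and Lemma \ref{fitting}(1).

(2) By Lemma \ref{fitting}(1) we can apply Proposition \ref{converse}, with $s=r$, to a minimal reduction of $I$.
This gives the inequality, and shows that equality implies $I\in\calX_R$. The converse follows from Remark \ref{basic}(1).

(3) Completion induces bijections on $\m$-primary ideals and on parameter ideals, so we may assume $R=S/J$.
Let $Q\subseteq I$ be a parameter ideal with $I^2=QI$, and put $B=R/I$.

\setcounter{step}{0}
\begin{step}
We show that $I=Q+\fkc$.
Put $D=\rmK_R/Q\rmK_R$, and let $y\in I$ represent a member of a $B$-basis of $I/Q$.
The module $yD$ is the Matlis dual of $y(R/Q)\cong B$, so $yD\cong B$.
Since $yI\subseteq Q$, multiplication by $y$ induces a surjection $B^{\oplus r}\cong D/ID\to yD\cong B$.
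It splits and $r\ge2$, so $yw=0$ for some $w\in D\setminus\m D$.
The class of $w$ is part of a basis of the free $R/(Q+\fkc)$-module $D/\fkc D$. Hence $y\in Q+\fkc$.
\end{step}

\begin{step}
By Step 1 and Lemma \ref{bound}, we have $\wt I=(a_1,\dots,a_d,y_1,\dots,y_r)$, where $Q=(a_1,\dots,a_d)R$ and $y_j\in\wt\fkc\subseteq\wt{I'}$.
The ideal $\wt{I'}$ is a parameter ideal of $S$, since $R/I'$ is a complete intersection.
The $y_j$ are linearly independent modulo $\n\wt I$, hence modulo $\n\wt{I'}$.
So we can write
$$\wt{I'}=(a'_1,\dots,a'_d,y_1,\dots,y_r),$$
and after subtracting multiples of the $y_j$ we may assume $a'_i\in(a_1,\dots,a_d)$.
The ideal $\n\wt{I'}\cap(a_1,\dots,a_d)$ has $\m$-primary image in $R$.
By prime avoidance we can add elements of it to the $a'_i$, one after another, so that $Q'=(a'_1,\dots,a'_d)R$ becomes a parameter ideal.

Write $a'_i=\sum_jc_{ij}a_j$ and put $\Delta=\det(c_{ij})$.
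Recall that if two ideals $\fkb'\subseteq\fkb$ of a Noetherian local ring are generated by regular sequences of the same length, and $\delta$ is the determinant of a transition matrix, then $\fkb':\delta=\fkb$; see \cite[\S2.3]{BH}.
Applying this in $R$ and in $S$, we get
$$Q':\Delta=Q\qquad\text{and}\qquad I':\Delta=I.$$
\end{step}

\begin{step}
Put $N'=(Q':I')/Q'$ and $V=I'/Q'$.
By Lemma \ref{fitting}(1) and Proposition \ref{converse}, we have $N'\cong(R/I')^{\oplus r}$ and $N'\subseteq V$.
Since $I':\Delta=I$, we get $\Delta N'\cong B^{\oplus r}$.
Since $V$ is generated by $y_1,\dots,y_r$ and $Q':\Delta=Q$, we get $\Delta V\cong I/Q\cong B^{\oplus r}$.
Comparing lengths gives $\Delta N'=\Delta V$.
The kernel of $V\to\Delta V$ is contained in $\m V$, because $\nu(V)\le r=\nu(\Delta V)$.
Therefore $V=N'+\m V$, and $V=N'$ by Nakayama's lemma.
Thus $Q':I'=I'$, and Proposition \ref{converse} yields $I'\in\calX_R$.\qedhere
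\end{step}
\end{proof}

\begin{cor}\label{minmult}
If $R$ has minimal multiplicity, then $\calX_R=\calY_R$.
\end{cor}

\begin{proof}
We have $\m\in\calX_R$, so $R$ is Golod by Theorem \ref{B}. Apply Theorem \ref{down}(1), and Theorem \ref{down}(3) with $I=\m$.
\end{proof}

In dimension two, almost Gorenstein rings admit a complete list.

\begin{thm}\label{two}
Let $R$ be almost Gorenstein with $d=2$. Then $\m=\fkc+(x)$ for some $x\in\m$, and the following hold.
\begin{enumerate}[\rm(1)]
\item If $R$ has minimal multiplicity, then $\calX_R=\{\fkc+(x^j)\mid j\ge1\}$. This is the set of all $\m$-primary ideals containing $\fkc$.
\item If $R$ does not have minimal multiplicity, then $\calX_R\subseteq\{\fkc\}$.
\end{enumerate}
In particular, if $R$ is Gorenstein on the punctured spectrum, then $\calX_R$ is finite.
\end{thm}

\begin{proof}
The element $x$ exists by Lemma \ref{fitting}(2).
The $\m$-primary ideals containing $\fkc$ are thus the ideals $I_j=\fkc+(x^j)$. They all belong to $\calY_R$, since $v(R/I_j)\le1$.
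So (1) follows from Corollary \ref{minmult}.

To prove (2), we may assume $R=S/J$. Suppose that $I\in\calX_R$ and $I\ne\fkc$. We shall show that $R$ has minimal multiplicity.
Put $j=\ell(R/I)$. Then $I=I_j$, and $I'=I_{j+1}$ has colength $j+1$.
By Theorem \ref{down}(3) we have $I'\in\calX_R$, so $J\subseteq(\wt{I'})^2$ by Theorem \ref{A} and Lemma \ref{bound}.
Lift $x$ to $S$, and choose $y_1,\dots,y_{v-1}\in\wt\fkc$ with $\n=(x,y_1,\dots,y_{v-1})$; this is possible as $\fkc\ne\m$.
Comparing colengths, we find
$$\wt I=(x^j,y_1,\dots,y_{v-1}),\qquad\wt{I'}=(x^{j+1},y_1,\dots,y_{v-1}).$$
Hence each element of $J$ is the sum of a quadratic form in the $y_i$ and an element of $x^{j+1}\wt{I'}\subseteq\n\wt I^2\subseteq\n^3$.

Identify both $\wt I^2/\n\wt I^2$ and $\n^2/\n^3$ with the space $\Gamma$ of quadratic forms over $k$ in $X,Y_1,\dots,Y_{v-1}$.
Here $Y_i$ stands for $y_i$, while $X$ stands for $x^j$ in the first case and for $x$ in the second.
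By the previous paragraph, $J$ has the same image $\Gamma_0\subseteq\Gamma$ in both cases. Thus
$$I^2/\m I^2=\Gamma/\Gamma_0=\m^2/\m^3.$$
Since $I^2=QI$ for a two-generated ideal $Q\subseteq I$, the space $\Gamma/\Gamma_0$ is spanned by the multiples of two linear forms.
Lifting these forms to $\m$, we obtain a two-generated ideal $\q$ with $\m^2=\q\m+\m^3$. Hence $\m^2=\q\m$, as desired.

Finally, if $\rmK_R$ is locally cyclic on the punctured spectrum, then $\fkc=\operatorname{Fitt}_{r-1}(\rmK_R)$ is $\m$-primary. So there are only finitely many ideals $I_j$.
\end{proof}

Theorem \ref{down}, Corollary \ref{minmult} and Theorem \ref{two} together prove Theorem \ref{C}.
The finiteness assertion was obtained in \cite[Theorem 3.1(3)]{GTT2} for domains of type two.

\begin{cor}\label{rational}
Let $R$ be a two-dimensional non-Gorenstein rational singularity with algebraically closed residue field.
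Then $\calX_R$ is the set of all proper ideals containing $\fkc$. It is a chain with exactly $\ell(R/\fkc)$ members.
\end{cor}

\begin{proof}
The ring $R$ is normal, has minimal multiplicity \cite{Ar}, and is almost Gorenstein \cite[\S11]{GTT}. Apply Theorem \ref{two}.
\end{proof}

\begin{rem}
(1) For a rational triple point, $\rmK_R$ is isomorphic to a two-generated ideal, so $\fkc$ equals the trace ideal of $\rmK_R$.
In that case Corollary \ref{rational} is the theorem of Maeda and Yoshida \cite{MY}.
For higher multiplicity the trace ideal need not be Ulrich \cite{MOWY}, whereas $\fkc$ always is.
A description of $\calX_R$ by cycles on the minimal resolution is given in \cite{GOTWY2}.

(2) For almost Gorenstein rings with $d\ge3$ which do not have minimal multiplicity, Theorem \ref{down}(2) is a necessary and sufficient numerical test, not an explicit list.
\end{rem}

\section{Examples}\label{examples}

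In this section $k$ is an infinite field. We begin with the sharpness of Theorem \ref{A}.

\begin{ex}
Let $d\ge1$ and $r\ge2$. Put $R_0=k[[s^{r+1},s^{r+2},\dots,s^{2r+1}]]\subseteq k[[s]]$, with maximal ideal $\m_0$.
The canonical module of $R_0$ is $\sum_{i=0}^{r-1}R_0s^i$, and its quotient by $R_0$ is $k^{\oplus(r-1)}$.
Hence $R=R_0[[x_1,\dots,x_{d-1}]]$ is almost Gorenstein of dimension $d$ and type $r$, and it has minimal multiplicity.
Lemma \ref{fitting}(2), applied to $R_0$, shows that $\fkc=\m_0R$. By Corollary \ref{minmult},
$$\calX_R=\{\m_0R+\q R\mid\q\text{ is a parameter ideal of }k[[x_1,\dots,x_{d-1}]]\}.$$
Thus every Artinian complete intersection $k[[x_1,\dots,x_{d-1}]]/\q$ occurs as $R/I$. For $d\ge3$ the set $\calX_R$ is not a chain.
\end{ex}

Both possibilities in Theorem \ref{two}(2) occur. In particular, minimal multiplicity cannot be added to the conclusion of Theorem \ref{A}.

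\begin{ex}
Let $S=k[[x,y_1,y_2,y_3]]$, and let $J$ be the ideal of maximal minors of
$$\mathbb M=\begin{pmatrix}y_1&y_2&y_3\\ f_1&f_2&f_3\end{pmatrix},$$
where the $f_i$ lie in the maximal ideal. Assume that $J$ has height two, and put $R=S/J$.
By the Hilbert--Burch theorem, $R$ is Cohen--Macaulay with $d=r(R)=2$, and $\rmK_R=\Coker\mathbb M$.
So $\fkc$ is generated by the entries of $\mathbb M$.
The second generator of $\rmK_R$ defines a map $R\to\rmK_R$ with cokernel $S/(y_1,y_2,y_3)$.
At each minimal prime of $R$ this is a surjection between modules of the same length, so it is injective.
Hence $R$ is almost Gorenstein.

(1) Let $(f_1,f_2,f_3)=(x^n,y_2,0)$ with $n\ge2$. Then $\fkc=(x^n,y_1,y_2,y_3)R$ has colength $n$, and
$$J=(y_2,y_3)\cap(y_2,x^n)\cap(y_1-x^n,y_3).$$
Summing over the three components gives $\e_\fkc^0(R)=3n$ and $\e_\m^0(R)=n+2>3$.
By Theorem \ref{down}(2), $\fkc$ is Ulrich and $\m$ is not. Therefore $\calX_R=\{\fkc\}$.

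(2) Let $(f_1,f_2,f_3)=(0,y_1^2,y_2^2)$. Then $J$ is generated by cubic forms and has radical $(y_1,y_2)$.
As $\nu(\m^2)=10>2\,\nu(\m)$, the ring $R$ does not have minimal multiplicity.
Since $\fkc=(y_1,y_2,y_3)R$ is not $\m$-primary, $\calX_R=\emptyset$, although $v(R)=d+r(R)$.
\end{ex}

Finally, the projectivity assumption in Theorem \ref{main}(2) cannot be omitted.

\begin{ex}
Let $B=k[x]/(x^2)$, $R=B[y]/(y^2)$, $I=(y)$ and $Q=0$. Let $M=B\oplus B$, with $y$ acting by $y(u,w)=(xw,0)$.
Then $\rhom_R(B,M)$ is the complex $M\xrightarrow{y}M\xrightarrow{y}\cdots$, starting in degree $0$.
It is a direct sum of bounded complexes of free $B$-modules lying in nonnegative degrees.
So its derived tensor product with $k$ over $B$ has no cohomology in negative degrees.
On the other hand, $N\cong B\oplus k$ has infinite projective dimension over $B$.
Hence $N$ is not a direct summand of $\rhom_R(B,M)$ in $\rmD(B)$.
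\end{ex}

\end{document}
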